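\documentclass{amsart}
\usepackage{amssymb,amsmath,booktabs}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Lap}{\mathcal{L}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm1}{Theorem~1}
\newtheorem*{thm2}{Theorem~2}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The second term in the height of the modular polynomial]{The second term in the height of the\\classical modular polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05; Secondary 11F32, 11G50}

\begin{abstract}
We determine the second term in Cohen's asymptotic formula for the logarithmic height of the modular polynomial $\Phi_N$, with a power saving in the error. For primes $l$ this gives $h(\Phi_l)=6l\log l+Cl+o(l)$, where $C=11.8538\ldots$ is explicit. We also show that $h(\Phi_l)<6l\log l+12l$ for every prime $l>30$. These results settle two conjectures of Br\"oker and Sutherland.
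\end{abstract}

\maketitle

\section{Introduction}
The modular polynomial $\Phi_N\in\Z[X,Y]$ vanishes at the pairs of $j$-invariants of elliptic curves related by a cyclic isogeny of degree $N$. Its degree in each variable is $\psi(N)=N\prod_{p|N}(1+1/p)$, and its height $h(\Phi_N)$ is the logarithm of the largest absolute value of a coefficient. Put
$$
M_N=6\psi(N)(\log N-2\lambda_N),\qquad \lambda_N=\sum_{p^n\|N}\frac{p^n-1}{p^{n-1}(p^2-1)}\log p,
$$
so that $M_l=6(l-1)\log l$ when $l$ is prime. A theorem of Cohen \cite{Cohen} amounts to the estimate $h(\Phi_N)=M_N+O(\psi(N))$.

Br\"oker and Sutherland \cite{BS} proved that $h(\Phi_l)\le 6l\log l+16l+14\sqrt l\log l$ for primes~$l$. They tabulated $c_l=(h(\Phi_l)-6l\log l)/l$ for $l\le3607$, and conjectured that $c_l<12$ for all $l>30$ and that $\liminf c_l>11.8$. For general $N$, Breuer, Gij\'on G\'omez and Pazuki \cite{BGP} showed that
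$$
-0.0351\le\frac{h(\Phi_N)-M_N}{6\psi(N)}\le 9.5387,
$$
and also gave the upper bound $\log\log N+4.238$ for $N\ge2$. Zhang \cite{Zhang} recently replaced $9.5387$ by $7.6928$. We prove that this quotient converges.

Let $\Delta=\eta^{24}$, and for $z=x+iy$ in the upper half plane $\HH$ let $g(z)=-\log(y^6|\Delta(z)|)$. Choose $z_0$ with $j(z_0)=-1$, write $\gamma$ for Euler's constant, and define
\begin{equation}\label{constants}
c=12\gamma-6-12\log2-12\frac{\zeta'(2)}{\zeta(2)}=-0.551646\ldots,\qquad C=2g(z_0)+c.
\end{equation}
Then $C=11.8538\ldots$.

\begin{theorem}
For every $\varepsilon>0$ we have $h(\Phi_N)=M_N+C\psi(N)+O_\varepsilon(N^{39/64+\varepsilon})$. Moreover, $h(\Phi_N)\le6\psi(N)(\log N-2\lambda_N+2.85)$ for all $N\ge1$.
\end{theorem}

\noindent In particular $c_l\to C$, which proves the second conjecture. An explicit form of the error term is given in Lemma~\ref{lemma:explicit}. We also prove the first conjecture.

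\begin{theorem}
If $l>30$ is prime, then $h(\Phi_l)<6l\log l+12l$.
\end{theorem}

\noindent Our argument covers $l>3600$ and $l=59$. For the other primes we rely on the table in \cite{BS}, whose precision does not suffice at $l=59$.

In place of the Farey dissection and interpolation used in \cite{BGP,BS,Cohen,Zhang}, we average $\log|\Phi_N|$ over products of small circles. Such an average is an explicit main term plus a matrix coefficient of a Hecke operator, which the theorem of Kim and Sarnak \cite{KS} controls. This proves Theorem~1, but it does not reach down to the end of the table. For Theorem~2 we first subtract a combination of theta series on which the Hecke action can be computed exactly.

Several ingredients have precedents. Lemma~\ref{lemma:identity} is close to Autissier's formula for the height of a Hecke correspondence \cite{Autissier}, and $c$ is the constant in Rohrlich's modular Jensen formula \cite{Rohrlich}. The spectral approach to the equidistribution of Hecke points is standard \cite{CU}, and equidistribution is mentioned in \cite{BGP} as a natural but inexplicit route to height bounds. Spreading a point over a circle to obtain a measure of finite energy is a device found in \cite{FRL}. The behavior of $g$ near $|j|=1$ was studied in \cite{BMR}.

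\section{Estimating the height}
Let $\Gamma=\mathrm{SL}_2(\Z)$, let $\F$ be its standard fundamental domain, and let $\rho=e^{2\pi i/3}$. We use $j$ to identify $\Gamma\backslash\HH$ with $\C$, and for a $\Gamma$-invariant function $f$ we write $f[X]=f(z)$ when $X=j(z)$. Let $\mu=\frac3\pi y^{-2}dx\,dy$ be the hyperbolic probability measure and let $\Lap=y^2(\partial_x^2+\partial_y^2)$. The function $g$ is $\Gamma$-invariant and $\Lap g=6$. As a function on $\C$ it is therefore subharmonic, with distributional Laplacian $2\pi\mu$.

We often write $\psi$ for $\psi(N)$. Define $T_Nf(z)=\sum f((az+b)/d)$, where the sum is over the $\psi$ triples with $ad=N$, $0\le b<d$ and $\gcd(a,b,d)=1$. Then
\begin{equation}\label{product}
\log|\Phi_N(X,j(z))|=T_N\bigl(\log|X-j|\bigr)(z).
\end{equation}
The function $T_Ng-\psi g$ is harmonic on $\C$ and is $O(\log|X|)$ at infinity, so it is constant. Letting $y\to\infty$ shows that the constant is $6\sum\log(d/a)$, which equals $M_N$ by \cite[Lemme 2.3]{Autissier}. Thus
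\begin{equation}\label{Tg}
T_Ng=\psi g+M_N.
\end{equation}

Let $\DD$ be the space of continuous real $\Gamma$-invariant functions in $L^2(\mu)$ whose weak gradient is square integrable on $\F$. It carries the Dirichlet form
$$
D(f,f')=\frac1{2\pi}\int_\F\nabla f\cdot\nabla f'\,dx\,dy,\qquad D(f)=D(f,f),
$$
which by conformal invariance may equally be computed on $\C$. Let $\Lambda_N\le\psi(N)$ be the norm of $T_N$ on the orthogonal complement of the constants in $L^2(\mu)$.

\begin{lemma}\label{lemma:spectral}
The operator $T_N$ preserves $\DD$, and $|D(T_Nf,f')|\le\Lambda_N\sqrt{D(f)D(f')}$. We have $\Lambda_N=O_\varepsilon(N^{39/64+\varepsilon})$, and $\Lambda_l\le l^{39/64}+l^{25/64}$ for $l$ prime.
\end{lemma}
\begin{proof}
We have $6D(f)=\|(-\Lap)^{1/2}f\|^2$ in $L^2(\mu)$. The function $(-\Lap)^{1/2}f$ is orthogonal to the constants and $T_N$ commutes with $\Lap$, so the first assertion follows from the Cauchy--Schwarz inequality.

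On a Hecke--Maass cusp form for $\Gamma$, the eigenvalue of $T_p$ is $\sqrt p(\alpha_p+\alpha_p^{-1})$ with $p^{-7/64}\le|\alpha_p|\le p^{7/64}$, by \cite{KS}. On the continuous spectrum the same holds with $|\alpha_p|=1$. For $n\ge2$ the eigenvalue of $T_{p^n}$ is $p^{n/2}(\chi_n-\chi_{n-2}/p)$, where $\chi_n=\sum_{k=0}^n\alpha_p^{n-2k}$. Since $T_N$ is multiplicative in $N$, both bounds follow.
\end{proof}

The potential of a measure $\sigma$ on $\C$ is $P_\sigma[X]=\int\log|X-Y|\,d\sigma(Y)$. We call $\sigma$ \emph{admissible} if it is a probability measure of compact support and $P_\sigma$ is continuous. For admissible $\sigma$ and $\sigma'$ we put
$$
u_\sigma=g-P_\sigma,\qquad L_N(\sigma,\sigma')=\iint\log|\Phi_N(X,Y)|\,d\sigma(X)\,d\sigma'(Y).
$$

\begin{lemma}\label{lemma:green}
If $\sigma$ is admissible then $u_\sigma\in\DD$, and
\begin{equation}\label{green}
D(u_\sigma,f)=\int f\,d\sigma-\int f\,d\mu\qquad(f\in\DD).
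\end{equation}
Furthermore, $\int u_\sigma\,d\mu+\int g\,d\sigma=-c$.
\end{lemma}
\begin{proof}
A continuous subharmonic function has a locally square integrable gradient. Near the cusp $u_\sigma+6\log y$ is harmonic and tends to $0$. Hence $u_\sigma\in\DD$. The Laplacian of $u_\sigma$ on $\C$ is $2\pi(\mu-\sigma)$, which gives (\ref{green}) for compactly supported $f$, after mollifying. For general $f$, multiply by a cutoff $\chi(y/H)$ in the cusp and let $H\to\infty$. The hyperbolic gradient of the cutoff is bounded uniformly in $H$, so the products converge to $f$ both in $L^2(\mu)$ and for $D$.

By (\ref{green}) we have $D(u_{\sigma'},u_\sigma)=\int g\,d\sigma'-L_1(\sigma,\sigma')-\int u_\sigma\,d\mu$. This is symmetric in $\sigma$ and $\sigma'$, so $\int u_\sigma\,d\mu+\int g\,d\sigma$ is independent of $\sigma$. To evaluate it, let $\sigma$ be the measure $dx$ on the horocycle $y=H>1$. Then $P_\sigma=2\pi\max(y,H)$ on $\F$, because the difference is harmonic on $\C$ and vanishes at infinity. The mean of $g$ over $x\in[0,1]$ is $2\pi y-6\log y$. With $\F_H=\{z\in\F:y\le H\}$ we obtain
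\begin{equation}\label{horo}
\int u_\sigma\,d\mu+\int g\,d\sigma=\int_{\F_H}g\,d\mu-6\log H+6+o(1)\qquad(H\to\infty).
\end{equation}
Let $E(z,s)$ be the Eisenstein series, with constant term $y^s+\varphi(s)y^{1-s}$. Kronecker's limit formula states that
\begin{equation}\label{kronecker}
\frac\pi3E(z,s)=\frac1{s-1}+\frac{g(z)+c+6}6+O(s-1).
\end{equation}
Since $\Lap E=s(s-1)E$, Green's theorem gives
$$
\frac\pi3\int_{\F_H}E(z,s)\,d\mu=\frac{H^{s-1}}{s-1}-\varphi(s)\frac{H^{-s}}s.
$$
Comparing constant terms at $s=1$ yields $\int_{\F_H}g\,d\mu=6\log H-c-6+o(1)$, and we substitute this in (\ref{horo}).
\end{proof}

\begin{lemma}\label{lemma:identity}
For admissible $\sigma$ and $\sigma'$ we have
$$
L_N(\sigma,\sigma')=M_N+\psi(N)\Bigl(\int g\,d\sigma+\int g\,d\sigma'+c\Bigr)-D(T_Nu_\sigma,u_{\sigma'}).
$$
In particular, $D(u_\sigma)=2\int g\,d\sigma+c-L_1(\sigma,\sigma)$.
\end{lemma}
\begin{proof}
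By (\ref{product}), the left side is $\int(T_Ng-T_Nu_\sigma)\,d\sigma'$. By (\ref{green}) we have $\int T_Nu_\sigma\,d\sigma'=D(T_Nu_\sigma,u_{\sigma'})+\psi\int u_\sigma\,d\mu$. Now use (\ref{Tg}) and the last part of Lemma~\ref{lemma:green}.
\end{proof}

Given $X=j(z)$ and $0<r<1$, let $\sigma_{X,r}$ be the image under $j$ of the uniform probability measure on the hyperbolic circle $\{z':|z'-z|=r|z'-\bar z|\}$. It is admissible, since Jensen's formula shows that the mean of $\log|Y-j|$ over this circle is continuous in $Y$. Each coefficient of $\Phi_N$ is bounded by the maximum of $|\Phi_N|$ on the unit torus, and $\log|\Phi_N(j(z),j(z'))|$ is subharmonic in each variable. Therefore
\begin{equation}\label{submean}
h(\Phi_N)\le\sup_{|X|=|Y|=1}L_N(\sigma_{X,r},\sigma_{Y,r}).
\end{equation}

\begin{lemma}\label{lemma:circle}
Let $|X|=1$ and $\sigma=\sigma_{X,r}$. Then
$$
2\int g\,d\sigma+c\le C-12\log(1-r^2)\qquad\text{and}\qquad L_1(\sigma,\sigma)\ge12.37+3\log r.
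$$
\end{lemma}
\begin{proof}
In the coordinate $\xi=(z'-z)/(z'-\bar z)$ the function $g+6\log(1-|\xi|^2)$ is harmonic, so $\int g\,d\sigma=g[X]-6\log(1-r^2)$. Lemma~\ref{lemma:local} of the appendix gives $g[X]\le g[-1]$, and the first bound follows.

For the second, we use the coordinate $w=(z'-\rho)/(z'-\bar\rho)$, in which $j$ is a holomorphic function of $w^3$. Thus $j(w)-j(w')=(w^3-w'^3)k(w,w')$ with $k$ holomorphic on the bidisc. By Lemma~\ref{lemma:local} we may take the center $w_0$ of our circle to satisfy $|w_0|<0.0162$ and $\log|k(w_0,w_0)|>12.377$. By subharmonicity, the mean of $\log|k|$ over two copies of the circle exceeds $12.377$.

The circle is parametrized by $w=m(\xi)=(\xi+w_0)/(1+\bar w_0\xi)$ with $|\xi|=r$. For $|a|<1$ we have
$$
m(\xi)-a=(1-\bar w_0a)\frac{\xi-m^{-1}(a)}{1+\bar w_0\xi},
$$
so the mean of $\log|w-a|$ is at least $\log r+\log|1-\bar w_0a|$. Take $a=\rho^nw'$ for $n=0,1,2$ and average over $w'$. This shows that the mean of $\log|w^3-w'^3|$ is at least $3\log r+3\log(1-|w_0|^2)>3\log r-0.001$.
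\end{proof}

\begin{lemma}\label{lemma:explicit}
Let $\Lambda>0$ satisfy $\Lambda_N\le\Lambda\le\psi$. Then
$$
-\Lambda\Bigl(\frac12\log\frac\psi\Lambda+13\Bigr)-2\log(\psi+1)\le h(\Phi_N)-M_N-C\psi\le\Lambda\Bigl(\frac32\log\frac\psi\Lambda+5.24\Bigr).
$$
\end{lemma}
\begin{proof}
Put $v=\Lambda/(16\psi)\le1/16$ and $r^2=v/(1+v)$, so that $-\log(1-r^2)\le v$. For $\sigma=\sigma_{X,r}$ with $|X|=1$, Lemmas~\ref{lemma:identity} and~\ref{lemma:circle} give
$$
D(u_\sigma)\le C-12.37+\tfrac{27}2v-\tfrac32\log v\le\tfrac32\log(\psi/\Lambda)+4.49.
$$
By (\ref{submean}) and Lemmas~\ref{lemma:spectral}, \ref{lemma:identity} and~\ref{lemma:circle}, the quantity $h(\Phi_N)-M_N-C\psi$ is at most $\Lambda$ times this bound, plus $12v\psi=0.75\Lambda$.

For the lower bound, put $\tau=\sqrt{\Lambda/\psi}\le1$ and let $\sigma$ be the uniform probability measure on the arc $\{-e^{it}:|t|\le\tau\}$, which is admissible. By Lemma~\ref{lemma:local},
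$$
C-\tau^2/300\le2\int g\,d\sigma+c\le C.
$$
On this arc $|e^{it}-e^{it'}|\ge|t-t'|\sin1$, hence $L_1(\sigma,\sigma)\ge\log(2\tau\sin1)-3/2>\log\tau-1$. It follows that $D(u_\sigma)\le C+1-\log\tau$, and so
$$
L_N(\sigma,\sigma)\ge M_N+C\psi-\Lambda/300-\Lambda(C+1-\log\tau).
$$
Finally, $L_N(\sigma,\sigma)\le h(\Phi_N)+2\log(\psi+1)$, as $\Phi_N$ has at most $(\psi+1)^2$ terms.
\end{proof}

\begin{thm1}
For every $\varepsilon>0$ we have $h(\Phi_N)=M_N+C\psi(N)+O_\varepsilon(N^{39/64+\varepsilon})$. Moreover, $h(\Phi_N)\le6\psi(N)(\log N-2\lambda_N+2.85)$ for all $N\ge1$.
\end{thm1}
\begin{proof}
The first claim follows from Lemmas~\ref{lemma:spectral} and~\ref{lemma:explicit}. For the second, take $\Lambda=\psi$ in Lemma~\ref{lemma:explicit} and note that $C+5.24<6\cdot2.85$.
\end{proof}

\begin{remark}
The Ramanujan conjecture for Maass forms would replace $39/64$ by $1/2$. We do not determine the true order of the error term, and we do not claim that the constant $2.85$ is best possible.
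\end{remark}

\section{Bounding the height for prime level}
For $l$ near $3600$, Lemma~\ref{lemma:explicit} bounds $c_l$ only by about $12.3$. To do better we replace $u_\sigma=g-P_\sigma$ by $V-P_\sigma$, where $V$ is a closer approximation to $P_\sigma$ that still obeys an analogue of (\ref{Tg}).

For $v=(m,n)\in\Z^2$ let $q_v=q_v(z)=\pi|mz+n|^2/y$. A prime on a sum indicates that the zero vector is omitted. For $\Re t>0$ and $|\Im s|<\pi/2$, define $\Gamma$-invariant functions of $z$ by
$$
\vartheta(t)=\sum_ve^{-tq_v},\qquad G(t)={\sum_v}'\,\frac{e^{-tq_v}}{q_v},\qquad\theta_s=e^{s/2}\vartheta(e^s).
$$
Poisson summation in $n$ gives
\begin{equation}\label{fourier}
\theta_s=\sqrt y\sum_{m,k\in\Z}\exp\bigl(-\pi y(e^sm^2+e^{-s}k^2)\bigr)e^{2\pi imkx}.
\end{equation}
Hence $\theta_s=\theta_{-s}$, that is, $\vartheta(1/t)=t\vartheta(t)$, and $\theta_s$ is real for imaginary $s$. We set
$$
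U=6G(1)+12\vartheta(1)-6,\qquad S=\theta_0-\theta_{i\pi/3},\qquad V=U-2S.
$$
Written out, this is
\begin{equation}\label{Vseries}
V=4+\sqrt3+{\sum_v}'f(q_v),\quad f(q)=\Bigl(10+\frac6q\Bigr)e^{-q}+2e^{-q/2}\cos\Bigl(\frac{\sqrt3}2q-\frac\pi6\Bigr).
\end{equation}
On a function of $q=q_v$ the operator $\Lap$ acts as $\frac d{dq}q^2\frac d{dq}$. Using $\partial_s\theta_s|_{s=0}=0$, we find
\begin{equation}\label{laplace}
\Lap\theta_s=\bigl(\partial_s^2-\tfrac14\bigr)\theta_s,\qquad W:=\tfrac16\Lap U=\sum_v(2q_v^2-3q_v)e^{-q_v}=2\,\partial_s^2\theta_s\big|_{s=0}.
\end{equation}
Let $\nu$ be the signed measure $\frac16(\Lap V)\mu=(W-\frac13\Lap S)\mu$. By (\ref{fourier}), the functions $S$ and $W$ decay exponentially in the cusp, together with their derivatives.

\begin{lemma}\label{lemma:V}
The measure $\nu$ has total mass $1$. If $\sigma$ and $\sigma'$ are admissible, then $V-P_\sigma$ and $V-P_{\sigma'}$ lie in $\DD$, and
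$$
L_N(\sigma,\sigma')=\int T_NV\,d(\sigma+\sigma'-\nu)-D\bigl(T_N(V-P_\sigma),V-P_{\sigma'}\bigr).
$$
\end{lemma}
\begin{proof}
We first expand $U$ as $y\to\infty$, ignoring terms that are exponentially small along with their derivatives. Only the vectors with $m=0$ matter, and $\vartheta(1)$ becomes~$\sqrt y$. The function $\sum_{n\ne0}e^{-\pi n^2t}/(\pi n^2)$ equals $\pi/3$ at $t=0$ and has derivative $1-t^{-1/2}\sum_ke^{-\pi k^2/t}$. Taking $t=1/y$, we see that $G(1)$ becomes $\pi y/3+1-2\sqrt y$. Thus $U-2\pi y$ and $V-2\pi y$ are exponentially small.

By Green's theorem, $W\mu$ and $\nu$ have mass $1$. The function $V-P_\nu$ is harmonic on $\C$ and tends to $0$ at infinity, so $V=P_\nu$. Also $g-V\in\DD$, and $D(g-V,\phi)=\int\phi\,d(\nu-\mu)$ for $\phi\in\DD$, by the proof of (\ref{green}). Subtracting this from (\ref{green}) gives $D(V-P_{\sigma'},\phi)=\int\phi\,d(\sigma'-\nu)$. We apply this to $\phi=T_N(V-P_\sigma)$. It remains to note that $\int T_NP_\sigma\,d\sigma'=L_N(\sigma,\sigma')$, and that
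$$
\int T_NP_\sigma\,d\nu=\iint\log|\Phi_N|\,d\sigma\,d\nu=\int T_NV\,d\sigma,
$$
by (\ref{product}), the symmetry of $|\Phi_N|$, and Fubini's theorem.
\end{proof}

\begin{lemma}\label{lemma:TV}
There is a constant $\kappa$ such that for every prime $l$ we have
$$
T_lV=l(g+6\log l+\kappa)+R_l,\qquad\text{with }|R_l|\le330\,y^3/l^2\text{ on }\F.
$$
\end{lemma}
\begin{proof}
A vector in $l\Z^2$ lies in all $l+1$ sublattices of index $l$, and any other vector lies in exactly one. Hence $T_l\sum'\phi(q_v)=\sum'\phi(q_v/l)+l\sum'\phi(lq_v)$ for rapidly decreasing~$\phi$. In particular,
$$
T_lG(1)=lG(1/l)+G(l),\qquad T_l\theta_s=l\bigl(e^{-s/2}\vartheta(le^{-s})+e^{s/2}\vartheta(le^s)\bigr).
$$
Splitting the Mellin transform of $\vartheta-1$ at $t>0$ gives
$$
\Gamma(s){\sum_v}'q_v^{-s}=\int_t^\infty(\vartheta(u)-1)u^{s-1}du+\int_{1/t}^\infty(\vartheta(u)-1)u^{-s}du+\frac{t^{s-1}}{s-1}-\frac{t^s}s.
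$$
The left side is $2\pi^{-s}\Gamma(s)\zeta(2s)E(z,s)$. We take constant terms at $s=1$ and use (\ref{kronecker}). With $E_1(q)=\int_1^\infty e^{-qu}du/u$, this yields
$$
6G(t)=g+6(\gamma-\log4\pi)+6t-6\log t-6{\sum_v}'E_1(q_v/t).
$$
Put $t=1/l$. The resulting term $6$ in $6lG(1/l)$ combines with $T_l(-6)=-6(l+1)$ to give $-6l$. We obtain the stated formula, with $\kappa=14+2\sqrt3+6(\gamma-\log4\pi)$ and $R_l=l\sum'p(lq_v)$, where
$$
p(q)=20e^{-q}+6\Bigl(\frac{e^{-q}}q-E_1(q)\Bigr)+4e^{-q/2}\cos\Bigl(\frac{\sqrt3}2q-\frac\pi6\Bigr).
$$
Since $0\le E_1(q)\le e^{-q}/q$, we have $|p(q)|\le(24+6/q)e^{-q/2}\le272/q^3$. On $\F$ we have $q_v\ge\pi(m^2+n^2)/(2y)$, and $\sum'(m^2+n^2)^{-3}<4.66$. The bound on $R_l$ follows.
\end{proof}

\begin{lemma}\label{lemma:prime}
Every prime $l$ satisfies
$$
h(\Phi_l)\le6l\log l+11.908\,l+1.83\bigl(l^{39/64}+l^{25/64}\bigr)+10^5/l^2.
$$
\end{lemma}
\begin{proof}
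Let $\sigma=\sigma_{X,1/15}$ and $\sigma'=\sigma_{Y,1/15}$ with $|X|=|Y|=1$. Lemmas~\ref{lemma:V} and~\ref{lemma:TV} give
\begin{equation}\label{primeid}
\begin{split}
L_l(\sigma,\sigma')={}&6l\log l+l\Bigl(\int g\,d\sigma+\int g\,d\sigma'+c'\Bigr)\\
&+\int R_l\,d(\sigma+\sigma'-\nu)-D\bigl(T_l(V-P_\sigma),V-P_{\sigma'}\bigr),
\end{split}
\end{equation}
where $c'=\kappa-\int g\,d\nu$. By Lemmas~\ref{lemma:mean} and~\ref{lemma:tail} of the appendix, the integral of $R_l$ has absolute value at most $330(2+2+295)/l^2<10^5/l^2$. Now compare (\ref{primeid}) with Lemma~\ref{lemma:identity}, divide by $l$, and let $l\to\infty$. Since $\Lambda_l=o(l)$, we find that $c'=c$. By Lemma~\ref{lemma:circle}, the factor multiplying $l$ in the second term of (\ref{primeid}) is then at most $C+12\log(225/224)<11.908$.

Lemma~\ref{lemma:V} with $N=1$, together with Lemmas~\ref{lemma:circle}, \ref{lemma:energy} and~\ref{lemma:mean}, gives
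\begin{align*}
D(V-P_\sigma)&=2\int V\,d\sigma-\int V\,d\nu-L_1(\sigma,\sigma)\\
&\le12.2-6.129-12.37+3\log15<1.83,
\end{align*}
and likewise for $\sigma'$. We conclude by Lemma~\ref{lemma:spectral} and (\ref{submean}).
\end{proof}

The table in \cite{BS} gives $h(\Phi_{59})<3104\log2=2151.52\ldots$, whereas Theorem~2 requires $h(\Phi_{59})<2151.44\ldots$. We therefore treat this prime separately.

\begin{lemma}\label{lemma:59}
We have $h(\Phi_{59})=\log|\Phi_{59}(0,0)|<2151.43$.
\end{lemma}
\begin{proof}
We claim that $\Phi_{59}$ has no zero with $|X|,|Y|\le90$. Otherwise, by Lemma~\ref{lemma:local}, some integer matrix $\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)$ of determinant $59$ moves $\rho$ by a hyperbolic distance $d<0.294$. The numbers
\begin{align*}
n=177\sinh^2(d/2)&=|\rho(a_3\rho+a_4)-(a_1\rho+a_2)|^2,\\
n+177=177\cosh^2(d/2)&=|\bar\rho(a_3\rho+a_4)-(a_1\rho+a_2)|^2
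\end{align*}
are both norms from $\Z[\rho]$, and $n<4$. So $n\in\{0,1,3\}$, but none of $177$, $178$, $180$ is a norm. This proves the claim.

For $|X|=|Y|=1$, the polynomial $\Phi_{59}(tX,tY)/\Phi_{59}(0,0)$ in $t$ thus has degree at most $120$ and no root with $|t|\le90$. Its coefficient of $t^k$ is at most $\binom{120}k90^{-k}\le(4/3)^k/k!$ in absolute value. Therefore every coefficient of $\Phi_{59}$ of total degree $k\ge2$ is smaller than $|\Phi_{59}(0,0)|$. The same holds for $k=1$, since the linear part is a multiple of $X+Y$ and we may take $X=Y=1$.

As $59$ is inert in $\Z[\rho]$, the polynomial $\Phi_{59}(X,0)$ is the cube of the ring class polynomial of discriminant $-3\cdot59^2$. The roots of the latter are $j((-b+59\sqrt{-3})/(2a))$, where $(a,b)$ runs over the first two coefficients of the $20$ primitive reduced forms. The Fourier expansion of $j$ gives the following values, rounded up.
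$$
\begin{array}{lr@{\qquad}lr@{\qquad}lr}
(a,b)&\log|j|&(a,b)&\log|j|&(a,b)&\log|j|\\\midrule
(1,1)&321.043&(19,\pm11)&16.897&(39,\pm3)&8.420\\
(3,3)&107.015&(21,\pm15)&15.288&(43,\pm7)&7.824\\
(7,\pm1)&45.864&(31,\pm29)&10.333&(49,\pm27)&6.546\\
(13,\pm3)&24.696&(37,\pm19)&8.674&&
\end{array}
$$
The $20$ values add up to $717.142$, and $3\cdot717.142<2151.43$.
\end{proof}

\begin{thm2}
If $l>30$ is prime, then $h(\Phi_l)<6l\log l+12l$.
\end{thm2}
\begin{proof}
For $l>3600$ we have $l^{-25/64}+l^{-39/64}<0.0477$, so Lemma~\ref{lemma:prime} gives $c_l<11.996$. For $30<l<3600$, every entry $c_l$ of \cite[Table~1]{BS} is at most $11.94$, apart from those for $53$ and $59$. The same table shows that the largest coefficient of $\Phi_{53}$ has $2739$ bits, and $2739\log2<1898.54<318\log53+636$. Lemma~\ref{lemma:59} covers $l=59$, because $354\log59+708>2151.44$.
\end{proof}

We can now give the best constant in the bound $h(\Phi_l)\le6l\log l+18l$ of \cite[Cor.~9]{BS}.

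\begin{corollary}
The maximum of $c_l$ over all primes is $c_2=12.186\ldots$. In particular, $h(\Phi_l)<6l\log l+12.19\,l$ for all primes $l$.
\end{corollary}
\begin{proof}
We have $h(\Phi_2)=3\log54000$. For $2<l<30$ the table in \cite{BS} gives $c_l<12.15$, and Theorem~2 applies to the remaining primes.
\end{proof}

\section{Appendix}
This appendix supplies the numerical estimates quoted above. The constants come from the first few terms of rapidly convergent series, which are displayed so that the values can be rechecked.

\begin{lemma}\label{lemma:local}
Let $w=(z-\rho)/(z-\bar\rho)$.
\begin{enumerate}
\item[(a)] If $|X|\le90$, then $X=j(z)$ for some $z$ at hyperbolic distance less than $0.147$ from $\rho$. If $|X|\le1$, we may choose $z$ at distance less than $0.0324$, with $|w|<0.0162$ and $\log|dj/d(w^3)|>12.377$.
\item[(b)] For real $t$ we have $0\le g[-1]-g[-e^{it}]\le t^2/200$.
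\item[(c)] We have $g[-1]=6.20275\ldots$, and hence $C=11.8538\ldots$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J=j/1728$. By the identity $E_4^{1/4}={}_2F_1(\frac1{12},\frac5{12};1;1/J)$ of Fricke and Klein \cite[\S5.4]{Zagier}, the functions $\eta^2$ and $z\eta^2$ span the solutions of the hypergeometric equation in $J$ with parameters $(\frac1{12},\frac1{12};\frac23)$. The solutions $(z-\bar\rho)\eta^2$ and $(z-\rho)\eta^2$ are eigenvectors for the monodromy about $J=0$. They are therefore constant multiples of $F_1$ and $J^{1/3}F_2$ respectively, where
$$
F_1={}_2F_1\bigl(\tfrac1{12},\tfrac1{12};\tfrac23;J\bigr)=1+\tfrac1{96}J+\cdots,\quad F_2={}_2F_1\bigl(\tfrac5{12},\tfrac5{12};\tfrac43;J\bigr)=1+\tfrac{25}{192}J+\cdots.
$$
Since $|z-\bar\rho|^2-|z-\rho|^2=2\sqrt3\,y$, there is a constant $\alpha$ such that each $X=1728J$ with $|J|<1$ has a preimage satisfying
\begin{equation}\label{hyper}
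w^3=\alpha X(F_2/F_1)^3,\qquad g[X]=g[0]-6\log\bigl(|F_1|^2-|\alpha X|^{2/3}|F_2|^2\bigr).
\end{equation}
At $\rho$ we have $E_4=0$, $E_4'=-\frac{2\pi i}3E_6$ and $E_6^2=-1728\Delta$. It follows that $1/|\alpha|=512\pi^3\,3^{3/2}\sqrt{1728|\Delta(\rho)|}$. The product for $\Delta$ gives $\log|\Delta(\rho)|\approx-5.338069$, whence
$$
g[0]\approx6.201116,\qquad\log|\alpha|\approx-12.37876,\qquad|\alpha|^{2/3}\approx0.0002606.
$$
Part (c) now follows from (\ref{hyper}).

The Taylor coefficients of $F_1$ and $F_2$ are positive and decreasing. Comparison with a geometric series gives $|F_2/F_1|<1.008$ for $|X|\le90$, so that $|w|<0.073$. For $|X|\le1$ it gives $|w|<0.01615$ and $|d(w^3)/dX|<1.001|\alpha|$. The distance from $z$ to $\rho$ is $2\operatorname{artanh}|w|$, and (a) follows.

For (b), put $\delta=1/1728$ and $X=e^{it}$, and write the argument of the logarithm in (\ref{hyper}) as $k(t)=\sum_{n\ge0}k_n\cos nt$. Then $|k_n|\le2\delta^n/(1-\delta^2)$ for $n\ge1$, and
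$$
k_1\ge2\delta\bigl(\tfrac1{96}-0.00027\bigr)>\frac\delta{50}>\sum_{n\ge2}n^2|k_n|.
$$
As $|\sin nt|\le n\sin t$ on $[0,\pi]$, the function $k$ decreases there, and its minimum is $k(\pi)$. The upper bound in (b) follows from $k>0.999$ and $|k''|<2.01\delta$.
\end{proof}

The next proof uses Rankin--Selberg unfolding. Formula (\ref{thetapair}) is a form of a theta integral evaluated in \cite{DKL}.

\begin{lemma}\label{lemma:energy}
We have $\int V\,d\nu>6.129$.
\end{lemma}
\begin{proof}
Integrating by parts, we have
\begin{equation}\label{threeterms}
\int V\,d\nu=\int UW\,d\mu-4\int SW\,d\mu-4D(S).
\end{equation}
Suppose that $A$ is $\Gamma$-invariant and decays exponentially in the cusp, and let $A_0(y)$ be its constant Fourier coefficient. For the functions $\phi$ used below, unfolding gives
\begin{equation}\label{unfold}
\int A\,{\sum_v}'\phi(q_v)\,d\mu=\frac6\pi\sum_{n\ge1}\int_0^\infty A_0(y)\,\phi(\pi n^2/y)\,\frac{dy}{y^2}.
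\end{equation}
This also holds for $A=1$ and $\phi(q)=e^{-tq}$, and shows that $\int\theta_s\,d\mu=e^{s/2}+e^{-s/2}$. By (\ref{fourier}), the constant coefficient of $\theta_s$ is $\sqrt y\,(1+2\sum_\pm\sum_{m\ge1}\exp(-\pi m^2ye^{\pm s}))$. That of $W$ is therefore $8\sqrt y\sum_{m\ge1}(a^2-a)e^{-a}$, with $a=\pi m^2y$.

We have $U=6+6\sum'(2+1/q_v)e^{-q_v}$. Apply (\ref{unfold}) with $A=W$, substitute $y=nt/m$, and put $k=\pi mn$. Writing $\sigma_{-1}(n)=\sum_{d|n}1/d$, we get
\begin{align*}
\int UW\,d\mu&=6+\frac{288}\pi\sum_{m,n\ge1}\sqrt{\frac mn}\int_0^\infty\bigl(kt^2+(2k^2-1)t-2k\bigr)e^{-k(t+1/t)}\frac{dt}{\sqrt t}\\
&=6+\frac{288}\pi\sum_{n\ge1}\sigma_{-1}(n)\Bigl(2\pi^2n^2+\frac12+\frac1{4\pi n}\Bigr)e^{-2\pi n}\approx9.5167,
\end{align*}
by the elementary formulas for the Bessel functions $K_{1/2}$, $K_{3/2}$ and $K_{5/2}$.

Next define $Q(u)=e^u+\frac{12}\pi\sum_{n\ge1}\sigma_{-1}(n)\exp(-2\pi ne^u)$ for $|\Im u|<\pi/2$. From (\ref{unfold}) and $\int_0^\infty y^{-3/2}e^{-ay-b/y}dy=\sqrt{\pi/b}\,e^{-2\sqrt{ab}}$ we obtain
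\begin{equation}\label{thetapair}
\int(\theta_0-\theta_s)\theta_t\,d\mu=2Q\Bigl(\frac t2\Bigr)-Q\Bigl(\frac{t+s}2\Bigr)-Q\Bigl(\frac{t-s}2\Bigr),
\end{equation}
first for real $s,t$ and then by analytic continuation. We differentiate in $t$, using (\ref{laplace}) and $D(S)=-\frac16\int S\Lap S\,d\mu$. With $B=\Re(Q-Q'')$, the result is
$$
\int SW\,d\mu=Q''(0)-\Re Q''(i\pi/6),\qquad D(S)=\frac{3B(0)-4B(i\pi/6)+B(i\pi/3)}{24}.
$$
Seven terms of the series give the following values.
$$
\begin{array}{lrrr}
u&0&i\pi/6&i\pi/3\\\midrule
\Re Q(u)&1.00715&0.84958&0.60839\\
\Re Q''(u)&1.23970&0.63662&-6.78623
\end{array}
$$
Thus $\int SW\,d\mu<0.6032$ and $D(S)<0.2436$, while $\int UW\,d\mu>9.5166$. The lemma now follows from (\ref{threeterms}).
\end{proof}

In the last two lemmas, $y$ is regarded as a function on $\Gamma\backslash\HH$ through the representative in $\F$, so that $y=\pi/\min_{v\ne0}q_v$.

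\begin{lemma}\label{lemma:mean}
Let $|X|=1$ and $\sigma=\sigma_{X,1/15}$. Then $\int V\,d\sigma<6.1$ and $\int y^3\,d\sigma<2$.
\end{lemma}
\begin{proof}
The circle defining $\sigma$ has hyperbolic radius $\log(8/7)$. If its center is $z$, then $q_v$ takes the values $\beta(\omega)q_v(z)$ on it, where $\beta(\omega)=(113+15\cos\omega)/112\ge7/8$ and $\omega$ is a uniformly distributed angle. By (\ref{Vseries}), the mean of $V$ over the circle is
$$
\overline V(z)=4+\sqrt3+{\sum_v}'\,\frac1\pi\int_0^\pi f\bigl(\beta(\omega)q_v(z)\bigr)\,d\omega.
$$
We have $q_v(\rho)=2\pi n_v/\sqrt3$, where $n_v$ takes the values $1,3,4,7,9,\ldots$ with multiplicities $6,6,6,12,6,\ldots$. To evaluate the integrals we use the expansion
$$
\frac1\pi\int_0^\pi f(a+b\cos\omega)\,d\omega=\sum_{k\ge0}\frac{f^{(2k)}(a)}{k!^2}\Bigl(\frac b2\Bigr)^{2k}\qquad(0\le b<a).
$$
The vectors with $n_v=1,3,4$ contribute at most $0.3191$, $-0.0213$ and $0.0013$ respectively. The others contribute less than $0.0004$, since $|f(q)|<2.01e^{-q/2}$ for $q>22$. Hence $\overline V(\rho)<6.032$.

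By Lemma~\ref{lemma:local} we may take $z$ within distance $0.0324$ of $\rho$. Along a geodesic parametrized by arc length $t$, each $q_v$ has the form $ae^t+be^{-t}$ with $a,b\ge0$, so $|q_v'|\le q_v=q_v''$. On the segment from $\rho$ to $z$ we thus have
$$
\beta(\omega)q_v\ge\tfrac78e^{-0.0324}q_v(\rho)>3n_v.
$$
In particular $y<\pi/3$ on the support of $\sigma$, which proves the second bound. For $q\ge3$, both $|f'(q)|$ and $|f''(q)|$ are at most $5.1e^{-q/2}$. The second derivative of $\overline V$ along the segment is therefore at most
$$
5.1{\sum_v}'\sup_{q\ge3n_v}(q+q^2)e^{-q/2}<5.1\,(6\cdot2.74+6\cdot1+6\cdot0.39+0.2)<128.
$$
The gradient of $\overline V$ vanishes at $\rho$, because $\overline V$ is invariant under a rotation of order $3$ about $\rho$. It follows that $\overline V(z)<6.032+64\cdot0.0324^2<6.1$.
\end{proof}

\begin{lemma}\label{lemma:tail}
We have $\int y^3\,d|\nu|<295$.
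\end{lemma}
\begin{proof}
For $(m,k)\ne(0,0)$ put $b=\pi y(m^2+k^2)$, so that $b>2.7$ on $\F$. When $s$ is $0$ or $i\pi/3$, the corresponding term of the sum in (\ref{fourier}) has absolute value at most $e^{-b/2}$, and its second derivative in $s$ is bounded by $(b^2+b)e^{-b/2}$. By (\ref{laplace}),
$$
\bigl|W-\tfrac13\Lap S\bigr|\le\sqrt y\,{\sum_{m,k}}'\bigl(\tfrac83(b^2+b)+\tfrac16\bigr)e^{-b/2}\le4\sqrt y\,{\sum_{m,k}}'b^2e^{-b/2}.
$$
Integrating over all $y>0$ gives
$$
\int y^3\,d|\nu|\le12\pi^{-7/2}\,2^{9/2}\,\Gamma(9/2)\,{\sum_{m,k}}'(m^2+k^2)^{-5/2}<57.5\cdot5.1<295.\qedhere
$$
\end{proof}

\end{document}
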